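\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Mack}{\mathrm{Mack}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Orb}{\mathrm{Orb}}
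\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\inrt}{\mathrm{int}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{obs}[equation]{Observation}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{recollection}[equation]{Recollection}

\title{On normed $\E_\infty$-rings in equivariant, global and motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
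\maketitle

\begin{abstract}
Yang showed that a $C_p$-$\E_\infty$-ring is an $\E_\infty$-ring in genuine $C_p$-spectra together with a lift of its Tate-valued norm.
We extend this description to all compact Lie groups with any system of finite-index norms, and to ultra-commutative global ring spectra for finite groups.
Such a ring is built one isotropy group at a time, by factoring a map of ordinary $\E_\infty$-rings from a colimit of geometric fixed points to a Tate construction.
We deduce this from a pullback square which holds in every normed $\infty$-category.
Where one cannot induct on isotropy, as for profinite groups and motivic spectra, we filter by the degree of the norms instead.
The coherences at each stage are indexed by intervals of subgroups, and we determine exactly when a stage is redundant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
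In genuine equivariant homotopy theory one can multiply over finite $G$-sets as well as over finite sets.
The resulting operations are the norm maps $N_K^H R\to R$ of Hill--Hopkins--Ravenel \cite{HHR}, and Blumberg--Hill \cite{BlH} organized the possible collections of norms into indexing systems.
Bachmann--Hoyois \cite{BH} and Nardin--Shah \cite{NaS} encode the norms and all their coherences as a section of a fibration.
We call such a section a \emph{normed algebra}.\footnote{In \cite{Yang} these sections are called $C_p$-$\E_\infty$-algebras, and `normed' refers to the diagrammatic model.}
This definition is well suited to formal arguments, but it does not say what must be done to put norms on a given $\E_\infty$-ring.

Yang \cite{Yang} answered this question for the group $C_p$ of prime order.
By her theorem, a normed $C_p$-ring spectrum is an $\E_\infty$-ring $B$ with $C_p$-action together with a factorization
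\[ B_{hC_p}\longrightarrow R\longrightarrow B^{tC_p} \]
of the Tate-valued norm.
The homotopy orbits are formed in $\E_\infty$-rings, and $R$ becomes the geometric fixed points.
She expected an analogue for other groups, and three lines of work bear on this.
\begin{itemize}
\item Away from the order of a finite group the Tate constructions vanish, and normed rings are diagrams of $\E_\infty$-rings on the orbit category by Wimmer \cite{Wim}.
Balderrama--Davies--Linskens \cite{BDL} prove the rational analogue for ultra-commutative global rings.
They also treat incomplete indexing systems, as does Tigilauri (see \cite[\S1]{BDL}).
\item For finite $G$, Li and Pan have announced an obstruction theory for passing from $\E_\infty$-algebras to normed algebras in $G$-spectra; see \cite[\S3]{Pan}, which proves an additive analogue for $C_{p^n}$.
Their paper is in preparation.
It can be expected to overlap with ours for $G$-spectra with $G$ finite, and we claim no priority in that case.
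\item Blumberg--Mandell \cite{BM} decompose $N_\infty$ ring spectra for the circle $\mathbb T$ into their geometric $\mathbb T$-fixed points and their completion at the proper subgroups.
They point out that the literature has no geometric fixed point model for the completed part, and they regard such a model as out of reach for groups of dimension at least two.
\end{itemize}
We give one argument which works integrally, in all dimensions, globally, and with arbitrary coefficients.

\subsection{Main results}
Let $G$ be a compact Lie group, and fix an indexing system of finite-index inclusions $K\leq H$, called \emph{admissible}.
For a family $\cF$ of closed subgroups, let $\NAlg_\cF(\Sp)$ be the $\infty$-category of normed rings defined on the orbits with isotropy in $\cF$.
Suppose that $H\notin\cF$ but that the family $\cP$ of proper subgroups of $H$ lies in $\cF$.
An object $B\in\NAlg_\cF(\Sp)$ determines a map of $\E_\infty$-rings with an action of the Weyl group $W_GH$,
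\[ \nu_H\colon\ L_HB:=\colim_{H/K}\Phi^KB\ \longrightarrow\ M_HB:=\Phi^HF(E\cP_+,B). \]
The colimit is taken in $\E_\infty$-rings, over the admissible orbits $H/K$ with $K\neq H$.

\begin{theorem}[Theorem \ref{thm:geometric} \& Corollary \ref{cor:continuity}]\label{intro:geometric}
There is a pullback square of $\infty$-categories
\[
\begin{tikzcd}[column sep=7em]
\NAlg_{\cF\cup(H)}(\Sp)\ar[r,"{L_H\to\Phi^H\to M_H}"]\ar[d] & \Fun(\Delta^2,\CAlg)^{BW_GH}\ar[d,"\mathrm{compose}"]\\
\NAlg_\cF(\Sp)\ar[r,"\nu_H"] & \Fun(\Delta^1,\CAlg)^{BW_GH}.
\end{tikzcd}
\]
The $\infty$-category of normed $G$-ring spectra is the limit of a well-ordered tower of such extensions, which starts at a point.

The same holds for ultra-commutative global ring spectra for finite groups.
There $H$ runs through all finite groups, $L_H$ is a colimit over the proper subquotients of $H$, and $\mathrm{Aut}(BH)$ replaces $W_GH$.
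\end{theorem}

Thus $L_H$ and $M_H$ behave like the latching and matching objects of a Reedy diagram.
The matching object is the gluing term of the additive theory \cite{Gla,NiS,AMGR}, and all of the norms enter through the latching object.
Spectra are used only in the last step of the proof.
The underlying statement needs no stability, presentability or distributivity.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $\cC$ be any normed $\infty$-category over the orbits of $G$, and let $B$ be a normed algebra in $\cC$ defined on $\cF$.
An extension of $B$ to $\cF\cup(H)$ is equivalent to the following data, given $W_GH$-equivariantly:
\begin{enumerate}[label=(\arabic*)]
\item an $\E_\infty$-algebra $A$ in $\cC(G/H)$;
\item a cocone of $\E_\infty$-maps $N_K^HB_K\to A$, indexed by the admissible orbits $H/K$ with $K\ne H$;
\item an identification of the restriction of this cocone to $\cP$ with the cocone supplied by $B$.
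\end{enumerate}
\end{theorem}

For $G=C_p$ and $\cC=\Sp$ this is Yang's theorem (Remark \ref{rmk:yang}).

Infinite profinite groups and schemes offer no induction on isotropy, but their norms still have a degree.
For a connected cover $p\colon Y\to X$, let $\Pi^\circ(p)$ be the poset of covers strictly between $Y$ and $X$.

\begin{theorem}[Theorem \ref{thm:tower}]\label{intro:tower}
Let $\cC$ be any normed $\infty$-category over a category of spans whose covers have degrees.
Then $\NAlg(\cC)$ is the limit of a tower
\[ \cdots\to\NAlg^{\leq3}(\cC)\to\NAlg^{\leq2}(\cC)\to\NAlg^{\leq1}(\cC) \]
whose first stage consists of ordinary $\E_\infty$-algebras.
The $n$th step adds, for each connected cover $p\colon Y\to X$ of degree $n$ and compatibly with base change, an extension of a given map
\[ |\Pi^\circ(p)|\longrightarrow\Map_{\CAlg(\cC(X))}(p_\otimes A_Y,A_X) \]
over the cone on $|\Pi^\circ(p)|$.
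This step is an equivalence for every $\cC$ if and only if all of these spaces $|\Pi^\circ(p)|$ are contractible.
\end{theorem}

\begin{rmk}
For finite $G$ with all norms, and in the global case, our normed rings are equivalent to strictly commutative point-set rings by Lenz--Linskens--P\"utzst\"uck \cite[Theorems A \& E]{LLP}.
For $\dim G>0$ we use the definition of Bachmann--Hoyois, with the norms constructed in Appendix \ref{app:norms}.
We do not prove that it agrees with the point-set $N_\infty$-algebras of \cite{BM}.
So Theorem \ref{intro:geometric} treats the $\infty$-categorical form of the problem raised there.
\end{rmk}

\subsection{Applications \& Examples}
By Theorem \ref{intro:geometric}, putting norms on an $\E_\infty$-ring takes one lift for each conjugacy class of subgroups.
Two of Yang's examples then extend as follows.

\begin{cor}[Corollary \ref{cor:unique}]
Let $G$ be a compact Lie group with any indexing system.
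Every Borel $\E_\infty$-ring in $G$-spectra has a contractible space of normed structures, and so does its connective cover.
This includes the constant Mackey functor on a commutative ring.
\end{cor}

The collapse of coherences which Yang found for $C_p$ has a precise range of validity.

\begin{cor}[Corollary \ref{cor:collapse}]
Let $G\neq e$ be a finite group, with all norms.
The tower of Theorem \ref{intro:tower} has just one step which is not always an equivalence if and only if $G$ is cyclic of prime power order.
\end{cor}

We also recover the rational theorems of \cite{Wim,BDL} and obtain a rational model for the circle (Corollary \ref{cor:rational}).

\subsection{Outline}
Yang computes free algebras and compares two monads.
We decompose the object which corepresents normed algebras.
In \S\ref{sec:background} we set up a framework which covers all of our examples.
In \S\ref{sec:linear} we regard the corepresenting object as a Mackey functor valued in $\infty$-categories with finite coproducts.
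Colimits of such Mackey functors are computed pointwise, so a decomposition can be checked on one orbit at a time.
We filter by isotropy in \S\ref{sec:compare} and by degree in \S\ref{sec:tower}.
Applications are in \S\ref{sec:applications}.

\subsection{Background, Notation, \& Conventions}
We use the language of \cite{HTT,HA}.
We write $\Cat$ for the $\infty$-category of $\infty$-categories, in a universe large enough to contain our coefficients.
We write $\CAlg(-)$ for $\E_\infty$-algebras and put $\CAlg=\CAlg(\Sp)$.
For an $\infty$-category $J$, its maximal subgroupoid is $J^\simeq$, its classifying space is $|J|$, and its free finite-coproduct completion is $J^\sqcup$.
Subgroups of Lie groups are closed.
The empty space is not contractible.

\section{Background}\label{sec:background}
In \S\ref{subsec:normed} we define normed algebras over a general base.
In \S\ref{subsec:equivariant} we collect the facts about equivariant spectra that we need.

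\subsection{Normed algebras}\label{subsec:normed}
\begin{defn}
A \emph{base} is a small semiadditive $\infty$-category $\cS$ with a class of \emph{connected} objects and a factorization system, in which each morphism is uniquely an \emph{inert} morphism followed by an \emph{active} one.
Let $\cT^\op$ and $\cO$ be the subcategories of connected objects with the inert and the active morphisms, respectively.
We require that forming direct sums gives equivalences
\[ (\cT^\sqcup)^\op\simeq\cS^\inrt\qquad\text{and}\qquad\cO^\sqcup\simeq\cS^\act \]
onto the inert and active subcategories.
We write $\cO_X\subseteq\cS^\act_{/X}$ for the full subcategory of active maps with connected source, so that $\cS^\act_{/X}\simeq\cO_X^\sqcup$.
\end{defn}

\begin{defn}
A \emph{normed $\infty$-category} is a functor $\cC\colon\cS\to\Cat$ preserving finite products.
We write $a_\otimes$ for its value on an active map $a$.
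A \emph{normed algebra} in $\cC$ is a section of the cocartesian fibration $\int\cC\to\cS$ which sends inert maps to cocartesian edges.
These form an $\infty$-category $\NAlg(\cC)$.
\end{defn}

Since $\cS$ is semiadditive, $\Fun^\times(\cS,\Cat)\simeq\Fun^\times(\cS,\CMon(\Cat))$ \cite[\S2]{GGN}.
So each $\cC(X)$ is symmetric monoidal, as are all of the structure functors.

\begin{ex}[Span bases]\label{ex:spans}
Let $\cT$ be a small $\infty$-category.
An \emph{indexing system} is a wide subcategory $\cO\subseteq\cT$ such that the maps of $\cO^\sqcup$, called \emph{covers}, admit base changes in $\cT^\sqcup$ and are stable under them.
The spans $X\leftarrow Z\to X'$ in $\cT^\sqcup$ whose forward leg is a cover form a base, with backward maps inert and forward maps active; see \cite[Appendix C]{BH} and \cite[\S4]{HHLN}.
We have three cases in mind.
\begin{enumerate}[label=(\alph*)]
\item $\cT=\Orb_G$ is the orbit $\infty$-category of a compact Lie group, and $\cO$ is any indexing system consisting of finite covering maps.
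We call $K\leq H$ \emph{admissible} if $G/K\to G/H$ lies in $\cO$.
For finite $G$ the normed algebras are those of \cite{NaS}, by \cite[\S5.2]{BHS}.
\item $\cT=\cO$ is the category of finite continuous orbits of a profinite group.
\item $\cT$ is the category of connected smooth schemes of finite type over a noetherian scheme, and $\cO$ consists of the finite \'etale maps.
Normed algebras in $\mathrm{SH}$ are the normed motivic spectra of \cite[\S7]{BH}.
\end{enumerate}
\end{ex}

\begin{ex}[The global base]\label{ex:global}
Let $\cS$ consist of spans $X\leftarrow Z\to X'$ of finite groupoids with faithful forward leg.
The inert maps are the faithful backward maps.
A span is active if its backward leg has connected fibers.
This is a factorization system, because maps with connected fibers are stable under base change and composition, and $Z\to X$ is uniquely such a map followed by a faithful one.
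The connected objects are the groupoids $BH$, and the objects of $\cO_{BH}$ are given by the subquotients of $H$.
\end{ex}

\begin{defn}
A \emph{family} is a class $\cF$ of connected objects such that $Y\in\cF$ whenever there is a map $Y\to X$ in $\cT$ or in $\cO$ with $X\in\cF$.
The finite sums of objects of $\cF$ span a full subcategory $\cS_\cF$, which is again a base.
We put $\NAlg_\cF(\cC)=\NAlg(\cC|_{\cS_\cF})$.

Families $\cF\subseteq\cF'$ are \emph{adjacent} if every map of $\cT$ or $\cO$ between objects of $\cF'\setminus\cF$ is an equivalence.
We then write $\cB$ for the $\infty$-groupoid of these objects.
\end{defn}

\begin{ex}\label{ex:wellorder}
If $K$ is a proper subgroup of a compact Lie group $H$, then $(\dim K,|\pi_0K|)$ precedes $(\dim H,|\pi_0H|)$ lexicographically.
Choose a well-ordering of the conjugacy classes of subgroups of $G$ which refines this order.
Its initial segments are families, and consecutive ones are adjacent with $\cB=BW_GH$.
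For the global base, list the finite groups by increasing order; then $\cB=B\mathrm{Aut}(BH)$.
\end{ex}

\subsection{Genuine equivariant homotopy theory}\label{subsec:equivariant}
In this subsection the base is that of Example \ref{ex:spans}(a) or \ref{ex:global}.
A connected object $X$ is $G/H$ or $BH$, and in both cases $\cT_{/X}\simeq\Orb_H$.

\begin{recollection}\label{rec:norms}
There is a normed $\infty$-category $\Sp$ with $\Sp(X)=\Sp^H$, the $\infty$-category of genuine $H$-spectra.
Write $\Phi_X=\Phi^H$ for geometric fixed points.
For each $a\colon Y\to X$ in $\cO$ there is an equivalence of symmetric monoidal functors
\begin{equation}\label{eq:diagonal}
\Phi_X\circ a_\otimes\simeq\Phi_Y .
\end{equation}
See \cite[\S9]{BH} and \cite[\S3]{BDL} for finite groups and groupoids, and Appendix \ref{app:norms} for compact Lie groups.
Over the global base, $\NAlg(\Sp)$ is equivalent to the $\infty$-category of ultra-commutative global ring spectra for finite groups \cite[Theorem E]{LLP}.
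\end{recollection}

\begin{recollection}[Isotropy separation]\label{rec:recollement}
Let $\cP$ be the family of proper subgroups of $H$, and let $\Sp(\partial X)$ be the limit of the $\Sp^K$ over the orbits $H/K$ with $K\in\cP$.
The restriction $j^*\colon\Sp(X)\to\Sp(\partial X)$ has a fully faithful right adjoint $j_*$, and $j_*j^*=F(E\cP_+,-)$.
The functor $\Phi_X$ is also a Bousfield localization, and together $j^*$ and $\Phi_X$ form a symmetric monoidal recollement; see \cite[\S6]{MNN}, \cite[\S12]{LNP} and \cite{AMGR}.
Put $\tau=\Phi_Xj_*$.
By \cite[Theorem 1.2]{Shah}, the functor $A\mapsto(j^*A,\ \Phi_XA\to\tau j^*A)$ is an equivalence
\begin{equation}\label{eq:recollement}
\CAlg(\Sp(X))\simeq\CAlg(\Sp(\partial X))\times_{\tau,\,\CAlg,\,\mathrm{target}}\Ar(\CAlg).
\end{equation}
\end{recollection}

For finite groups the next lemma is contained in \cite[\S3]{BDL}.

\begin{lemma}\label{lem:phi}
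The functors $\Phi_X$ form a natural transformation of functors $\cO\to\CMon(\Cat)$, from $X\mapsto\Sp(X)$ to the constant functor at the $\infty$-category of spectra.
In particular, a normed ring $A$ determines a functor $\Phi A\colon\cO\to\CAlg$, $X\mapsto\Phi_XA_X$.
\end{lemma}
\begin{proof}
By \eqref{eq:diagonal}, $a_\otimes$ sends $\Phi_Y$-equivalences to $\Phi_X$-equivalences.
Localizing at these classes gives a natural transformation to a second functor $\cO\to\CMon(\Cat)$.
Each value of that functor is the $\infty$-category of spectra, and its transition functors are equivalences by \eqref{eq:diagonal}.
The space of symmetric monoidal autoequivalences of spectra is contractible \cite[Corollary 4.8.2.19]{HA}, so the functor is constant.
\end{proof}

\section{Normed algebras as maps of Mackey functors}\label{sec:linear}
Fix a base $\cS$.
We show that normed algebras are corepresented in an $\infty$-category whose colimits and free objects are easy to compute.
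The monoidal envelope which does this also appears in \cite{Yang} and \cite{BDL}.
For the relation between commutative algebras and cocartesian structures in the equivariant setting, compare \cite{Ste}.

\subsection{Preliminaries}
\begin{recollection}\label{rec:cocartesian}
Let $\Cat^\sqcup$ be the $\infty$-category of $\infty$-categories with finite coproducts and functors preserving them.
It is presentable, and $J\mapsto J^\sqcup$ is left adjoint to the forgetful functor.
Cocartesian monoidal structures give a fully faithful functor $\Cat^\sqcup\to\CMon(\Cat)$ with right adjoint $\CAlg(-)$ \cite[\S2.4.3 \& Proposition 3.2.4.7]{HA}.
This embedding preserves limits and filtered colimits, which are computed in $\Cat$ on both sides.
Hence it also has a left adjoint, and $\Cat^\sqcup$ is semiadditive.
\end{recollection}

\begin{ntn}
Let $\Mack=\Fun^\times(\cS,\Cat^\sqcup)$, a full subcategory of the normed $\infty$-categories.
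We write $\Nat(-,-)$ for the $\infty$-category of natural transformations between $\Cat$-valued functors.
From now on $\cC$ is a normed $\infty$-category and
\[ \cD:=\CAlg\circ\,\cC\in\Mack . \]
\end{ntn}

\begin{obs}\label{obs:pointwise}
Finite products in $\Cat^\sqcup$ are coproducts, so they commute with colimits.
Therefore colimits in $\Mack$ are computed pointwise, and they are detected on connected objects.
Moreover,
\[ \Map(J,\Nat(M,\cD))\simeq\Map_{\Mack}(M,\Fun(J,\cD)) \]
for $J\in\Cat$ and $M\in\Mack$.
So $\Nat(-,\cD)$ takes colimits in $\Mack$ to limits of $\infty$-categories.
\end{obs}

\begin{lemma}\label{lem:free}
The restriction $\Mack\to\Fun(\cT^\op,\Cat)$ has a left adjoint $\Fr$, and
\[ \Fr(K)(X)\simeq\Big(\colim_{(Y\to X)\in\cO_X^\simeq}K(Y)\Big)^{\sqcup}, \]
with the colimit taken in $\Cat$.
The map $\Fr(K)\to M$ adjoint to $u\colon K\to M$ is given by $a_\otimes\circ u_Y$ on the term indexed by $a\colon Y\to X$.
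\end{lemma}
\begin{proof}
Extend $K$ to a product-preserving functor on $\cS^\inrt$, and let $K'\colon\cS\to\Cat$ be its left Kan extension.
By the factorization system, the groupoid $(\cS^\act_{/X})^\simeq$ is a reflective subcategory of $\cS^\inrt\times_\cS\cS_{/X}$, so it is cofinal.
Put $J_X=\colim_{\cO_X^\simeq}K$.
Then
\[ K'(X)\simeq\colim_{Z\in(\cO_X^\sqcup)^\simeq}K(Z)\simeq\coprod_{m\geq0}(J_X^m)_{h\Sigma_m}. \]
Since $J_{X\oplus X'}=J_X\sqcup J_{X'}$, the functor $K'$ preserves finite products, and $K'(X)$ is the free symmetric monoidal $\infty$-category on $J_X$.
To obtain $\Fr(K)$, compose $K'$ with the left adjoint $\CMon(\Cat)\to\Cat^\sqcup$.
This left adjoint preserves finite products by semiadditivity, and it sends the free object on $J_X$ to $J_X^\sqcup$.
The last assertion is the formula for the counit of the Kan extension.
\end{proof}

\subsection{The monoidal envelope}
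\begin{construction}\label{cons:env}
Let $\Env(X)=\cS^\act_{/X}=\cO_X^\sqcup$.
A morphism $X\to X'$ sends $Z\to X$ to the active part of the composite $Z\to X'$.
Formally, $\Env$ classifies the target fibration $\Ar^\act(\cS)\to\cS$, where $\Ar^\act(\cS)\subseteq\Ar(\cS)$ is the full subcategory of active arrows.
An active map to $X\oplus X'$ is uniquely a sum of active maps to $X$ and to $X'$.
So $\Env$ preserves finite products, and the induced tensor product on $\Env(X)$ is the coproduct.
Thus $\Env\in\Mack$.

For a family $\cF$, the maps $Z\to X$ with $Z\in\cS_\cF$ span a full subfunctor $\Env_\cF\subseteq\Env$, which also lies in $\Mack$.
If $X\in\cF$, then $\Env_\cF(X)=\Env(X)$.
\end{construction}

\begin{prop}\label{prop:corep}
There is an equivalence $\NAlg_\cF(\cC)\simeq\Nat(\Env_\cF,\cD)$, natural in $\cF$ and $\cC$.
It sends $A$ to the transformation $(a\colon Z\to X)\mapsto a_\otimes A_Z$.
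\end{prop}
\begin{proof}
We use \cite[Proposition 2.2.4]{BHS}: the forgetful functor from cocartesian fibrations over $\cS$ to functors $\mathcal E\to\cS$ with cocartesian lifts of inert maps has the left adjoint $\mathcal E\mapsto\mathcal E\times_\cS\Ar^\act(\cS)$.
The inclusion $\cS_\cF\to\cS$ has such lifts, because $\cS_\cF$ is full and closed under targets of inert maps.
The left adjoint sends it to the fibration classified by $\Env_\cF$.
Together with Recollection \ref{rec:cocartesian}, this gives
\[ \NAlg_\cF(\cC)^\simeq\simeq\Map(\Env_\cF,\cC)\simeq\Map_\Mack(\Env_\cF,\cD). \]
Apply this to $\Fun(J,\cC)$ for all $J\in\Cat$ to get the equivalence of $\infty$-categories.
\end{proof}

\begin{cor}\label{cor:continuity}
We have $\NAlg_\emptyset(\cC)\simeq *$.
If $\cF$ is the union of a chain of families $\cF_\alpha$, then $\NAlg_\cF(\cC)\simeq\lim_\alpha\NAlg_{\cF_\alpha}(\cC)$.
\end{cor}
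\begin{proof}
The Mackey functor $\Env_\emptyset$ is zero, and $\Env_\cF$ is pointwise the filtered union of the $\Env_{\cF_\alpha}$.
\end{proof}

\section{Comparing normed algebras and diagrams}\label{sec:compare}
Fix adjacent families $\cF\subseteq\cF'$.
After replacing $\cS$ by $\cS_{\cF'}$, we may assume that $\cF'$ contains every connected object.
We construct a comparison square in \S\ref{subsec:comparison}, prove that it is cartesian in \S\ref{subsec:proof}, and specialize to spectra in \S\ref{subsec:geometric}.

\subsection{A comparison functor}\label{subsec:comparison}
\begin{ntn}
Let $X\in\cB$.
Let $\cO_X^\circ\subseteq\cO_X$ and $\partial X\subseteq\cT_{/X}$ be the full subcategories of maps with source in $\cF$.
By adjacency these are exactly the non-invertible maps, and $\cO_X=(\cO_X^\circ)^\triangleright$.
Put $\cD(\partial X)=\lim_{Y\in(\partial X)^\op}\cD(Y)$, with restriction functor $j^*\colon\cD(X)\to\cD(\partial X)$, and set
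\[ \mathcal Q_X:=\Fun(\cO_X^\circ,\cD(X))\times_{\Fun(\cO_X^\circ,\cD(\partial X))}\Fun(\cO_X,\cD(\partial X)). \]
An object of $\mathcal Q_X$ is a diagram of $\E_\infty$-algebras in $\cC(X)$ together with a cocone under its restriction to $\partial X$.
\end{ntn}

\begin{construction}\label{cons:comparison}
Let $K\colon\cT^\op\to\Cat$ be the left Kan extension of $X\mapsto\cO_X$ along $\cB\subseteq\cT^\op$.
Thus $K(X)=\cO_X$ for $X\in\cB$.
Define a full subfunctor $\partial K\subseteq K$ by
\[ \partial K(Y)=K(Y)\quad(Y\in\cF),\qquad\qquad\partial K(X)=\cO_X^\circ\quad(X\in\cB). \]
The inclusions $\cO_X\subseteq\Env(X)$ induce a map $K\to\Env$, which carries $\partial K$ into $\Env_\cF$.
We obtain a square in $\Mack$
\begin{equation}\label{eq:cell}
\begin{tikzcd}
\Fr(\partial K)\ar[r]\ar[d] & \Fr(K)\ar[d]\\
\Env_\cF\ar[r] & \Env .
\end{tikzcd}
\end{equation}
Let $h_X$ be the presheaf on $\cT$ represented by $X$.
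Let $\partial h_X\subseteq h_X$ agree with $h_X$ on $\cF$ and be empty on $\cB$.
Evaluating on objects of $\cF$ and of $\cB$ shows that
\[ K\simeq\colim_{X\in\cB}\ \cO_X\times h_X,\qquad
\partial K\simeq\colim_{X\in\cB}\Big(\cO_X^\circ\times h_X\ \sqcup_{\cO_X^\circ\times\partial h_X}\ \cO_X\times\partial h_X\Big). \]
Now $\Nat(h_X,\cD)=\cD(X)$ and $\Nat(\partial h_X,\cD)=\cD(\partial X)$.
So by Proposition \ref{prop:corep}, applying $\Nat(-,\cD)$ to \eqref{eq:cell} gives a square
\begin{equation}\label{eq:main}
\begin{tikzcd}
\NAlg_{\cF'}(\cC)\ar[r]\ar[d] & \lim_{X\in\cB}\Fun(\cO_X,\cD(X))\ar[d]\\
\NAlg_\cF(\cC)\ar[r] & \lim_{X\in\cB}\mathcal Q_X .
\end{tikzcd}
\end{equation}
The upper arrow sends $A$ to its cocone of norm maps $a_\otimes A_Y\to A_X$.
The lower arrow sends $B$ to the diagram $a\mapsto a_\otimes B_Y$, together with the cocone $j^*a_\otimes B_Y\to B_{\partial X}$ given by the norms and multiplications of $B$.
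Here $B_{\partial X}=(B_Y)_{Y\in\partial X}$.
\end{construction}

\subsection{Proof of main theorem}\label{subsec:proof}
\begin{theorem}\label{thm:main}
For every base, every pair of adjacent families and every normed $\infty$-category $\cC$, the square \eqref{eq:main} is cartesian.
\end{theorem}
\begin{proof}
By Observation \ref{obs:pointwise}, it suffices to show that \eqref{eq:cell} is a pushout in $\Cat^\sqcup$ at each connected object $X$.

If $X\in\cF$, then every object of $\cO_X$ has its source in $\cF$.
By Lemma \ref{lem:free}, both horizontal maps are equivalences.

If $X\in\cB$, then $\cO_X^\simeq=\{\id_X\}\sqcup(\cO_X^\circ)^\simeq$.
The functors $K$ and $\partial K$ agree on the second summand; let $J$ be their colimit over it.
By Lemma \ref{lem:free}, the value of \eqref{eq:cell} at $X$ is the lower square in
\[
\begin{tikzcd}[row sep=small]
(\cO_X^\circ)^\sqcup\ar[r]\ar[d] & \cO_X^\sqcup\ar[d]\\
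(\cO_X^\circ\sqcup J)^\sqcup\ar[r]\ar[d] & (\cO_X\sqcup J)^\sqcup\ar[d]\\
(\cO_X^\circ)^\sqcup\ar[r] & \cO_X^\sqcup .
\end{tikzcd}
\]
The upper square is a pushout, because $(-)^\sqcup$ is a left adjoint.
The vertical composites are identities, so the outer rectangle is a pushout.
Hence so is the lower square.
\end{proof}

\begin{rmk}\label{rmk:yang}
Take $G=C_p$, $\cF=\{e\}$, $X=C_p/C_p$ and $\cC=\Sp$.
Then $\cB$ is a point, $\cO_X=\Orb_{C_p}$, $\cO_X^\circ=BC_p$, and $\NAlg_\cF(\Sp)=\cD(\partial X)=\CAlg^{BC_p}$.
The pullback in \eqref{eq:main} is the limit which defines the normed $\E_\infty$-algebras of \cite[\S3.2]{Yang}, after cancelling a redundant copy of $\CAlg(\Sp^{C_p})$ there.
One gets relative statements by taking for $\cC$ the modules over a normed ring.
\end{rmk}

\subsection{Geometric fixed points}\label{subsec:geometric}
Now let $\cC=\Sp$, over the base of Example \ref{ex:spans}(a) or \ref{ex:global}.

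\begin{defn}
For $B\in\NAlg_\cF(\Sp)$ and $X\in\cB$, define $\E_\infty$-rings
\[ L_XB=\colim_{(Y\to X)\in\cO_X^\circ}\Phi_YB_Y,\qquad M_XB=\Phi_Xj_*B_{\partial X}. \]
The cocone of Construction \ref{cons:comparison} is adjoint to a cocone $a_\otimes B_Y\to j_*B_{\partial X}$.
Applying $\Phi_X$ and Lemma \ref{lem:phi} gives the \emph{Tate-valued norm} $\nu_X\colon L_XB\to M_XB$.
We also index $L$, $M$ and $\nu$ by the isotropy group $H$ of $X$.
\end{defn}

\begin{theorem}\label{thm:geometric}
Sending $A$ to $L_XA\to\Phi_XA_X\to M_XA$ defines a cartesian square
\[
\begin{tikzcd}
\NAlg_{\cF'}(\Sp)\ar[r]\ar[d] & \Fun(\cB\times\Delta^2,\CAlg)\ar[d]\\
\NAlg_\cF(\Sp)\ar[r,"\nu"] & \Fun(\cB\times\Delta^{\{0,2\}},\CAlg).
\end{tikzcd}
\]
\end{theorem}
\begin{proof}
Fix $X\in\cB$.
The $\infty$-categories $\cD(X)$ and $\cD(\partial X)$ have small colimits, and $j^*$ and $\Phi_X$ preserve them.
A cocone is the same as a map out of the colimit.
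So $\Fun(\cO_X,\cD(X))\to\mathcal Q_X$ is the base change of
\begin{equation}\label{eq:arrows}
\Ar(\cD(X))\longrightarrow\cD(X)\times_{\cD(\partial X)}\Ar(\cD(\partial X)),\qquad
(A_0\to A_1)\mapsto(A_0,\ j^*A_0\to j^*A_1),
\end{equation}
along the functor which takes the colimit over $\cO_X^\circ$.

By \eqref{eq:recollement}, an object of the source of \eqref{eq:arrows} is an arrow $B_0\to B_1$ in $\cD(\partial X)$ together with a square of $\E_\infty$-rings
\[
\begin{tikzcd}[row sep=small]
R_0\ar[r]\ar[d]\ar[dr] & R_1\ar[d]\\
\tau B_0\ar[r] & \tau B_1 .
\end{tikzcd}
\]
An object of the target is an arrow $B_0\to B_1$ together with a map $R_0\to\tau B_0$, or equivalently with the lower left triangle.
The square $\Delta^1\times\Delta^1$ is the pushout of its two triangles along the diagonal.
Hence \eqref{eq:arrows} is a base change of $\Fun(\Delta^2,\CAlg)\to\Fun(\Delta^{\{0,2\}},\CAlg)$, by way of the upper right triangle.

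For the object of $\mathcal Q_X$ determined by $B\in\NAlg_\cF(\Sp)$, we have $R_0=L_XB$ and $\tau B_1=M_XB$, and the diagonal is $\nu_X$.
These constructions depend only on $\cO_X^\circ$, $j^*$ and $\Phi_X$, so they are natural in the groupoid $\cB$.
Take the limit over $\cB$ and paste the resulting cartesian square to \eqref{eq:main}.
\end{proof}

Together with Example \ref{ex:wellorder} and Corollary \ref{cor:continuity}, this proves Theorem \ref{intro:geometric}.

\section{The degree tower}\label{sec:tower}
In this section $\cS$ is a span base.
We do not assume that it can be exhausted by adjacent families.

\subsection{Definition and statement}
\begin{defn}
A \emph{degree function} assigns a positive integer to each map of $\cO$, subject to three conditions:
degrees multiply under composition;
the maps of degree $1$ are the equivalences;
and the degrees of the components of any base change of $p$ to a connected object add up to $\deg p$.

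The degree of a cover of a connected object is the sum of the degrees of its components.
A cover is \emph{$n$-small} if each component of its source has degree at most $n$ over the component of the target to which it maps.
This property is stable under base change.
\end{defn}

In all three cases of Example \ref{ex:spans}, the number of sheets is a degree function.
We fix a degree function from now on.
We write $N\colon\Cat\to\Fun(\Delta^\op,\mathrm{Spc})$ for the fully faithful nerve $(NJ)_k=\Map(\Delta^k,J)$, and $\ac$ for its left adjoint.

\begin{construction}\label{cons:pi}
Let $n\geq2$.
Let $\Cov_n$ be the $\infty$-category of covers $p\colon Y\to X$ of degree $n$ with $X$ connected, with cartesian squares as morphisms.
Let $\Pi(p)\subseteq\Env(X)_{p/}$ be the full subcategory of factorizations $Y\to Z\to X$ in which $Y\to Z$ is surjective on components.
Let $\partial N\Pi(p)\subseteq N\Pi(p)$ consist of the chains $Z_0\to\cdots\to Z_k$ in which every $Z_i\to Z_j$ is $(n-1)$-small.
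Put $\partial\Pi(p)=\ac(\partial N\Pi(p))$.
Base change makes $\partial\Pi\to\Pi$ a map of functors $\Cov_n^\op\to\Cat$.

If $Y$ is disconnected, each of its components has degree less than $n$, and $\partial\Pi(p)=\Pi(p)$.
If $Y$ is connected, we call $p$ \emph{connected}.
In that case let $\Pi^\circ(p)$ be the complement of the initial object $Y$ and the terminal object $X$.
Then $\partial N\Pi(p)$ consists of the chains which do not contain both $Y$ and $X$, so
\[ \Pi(p)=(\Pi^\circ(p)^\triangleleft)^\triangleright,\qquad
\partial\Pi(p)=\Pi^\circ(p)^\triangleleft\sqcup_{\Pi^\circ(p)}\Pi^\circ(p)^\triangleright . \]
For $p\colon G/K\to G/H$, the $\infty$-category $\Pi^\circ(p)$ is the poset of admissible subgroups $L\leq H$ with $K<L<H$.
\end{construction}

\begin{theorem}\label{thm:tower}
For every normed $\infty$-category $\cC$ there is a natural tower $\{\NAlg^{\leq n}(\cC)\}_{n\geq1}$ with the following properties.
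\begin{enumerate}[label=(\arabic*)]
\item Its limit is $\NAlg(\cC)$, and $\NAlg^{\leq1}(\cC)=\lim_{X\in\cT^\op}\CAlg(\cC(X))$.
\item For $n\geq2$, regard $\cD$ as the functor $(Y\to X)\mapsto\CAlg(\cC(X))$ on $\Cov_n^\op$.
There is a cartesian square
\[
\begin{tikzcd}[row sep=small]
\NAlg^{\leq n}(\cC)\ar[r]\ar[d] & \Nat(\Pi,\cD)\ar[d]\\
\NAlg^{\leq n-1}(\cC)\ar[r] & \Nat(\partial\Pi,\cD).
\end{tikzcd}
\]
\item The left vertical arrow is an equivalence for every $\cC$ if and only if $|\Pi^\circ(p)|$ is contractible for every connected $p$ of degree $n$.
\end{enumerate}
\end{theorem}

The next lemma translates (2) into the form stated in Theorem \ref{intro:tower}.

\begin{lemma}\label{lem:cone}
Let $p$ be connected, and let $F\colon\partial\Pi(p)\to\mathcal E$ be a functor.
Its cone and cocone compose to a map $|\Pi^\circ(p)|\to\Map(FY,FX)$.
Extensions of $F$ to $\Pi(p)$ are equivalent to extensions of this map over the cone on $|\Pi^\circ(p)|$.
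Moreover, $\partial\Pi(p)\to\Pi(p)$ is an equivalence if and only if $|\Pi^\circ(p)|$ is contractible.
\end{lemma}
\begin{proof}
Write $\Pi^\circ=\Pi^\circ(p)$.
A functor on $\Pi(p)$ consists of a functor $F$ on $(\Pi^\circ)^\triangleleft$, an object $FX$, and a point of
\[ \lim_{Z\in((\Pi^\circ)^\triangleleft)^\op}\Map(FZ,FX)\simeq
\Map(FY,FX)\times_{\Map(FY,FX)^{|\Pi^\circ|}}\lim_{Z\in(\Pi^\circ)^\op}\Map(FZ,FX). \]
A functor on $\partial\Pi(p)$ has the same description with only the last factor.
This proves the first claim.
It also shows that $\partial\Pi(p)\to\Pi(p)$ is an equivalence if $|\Pi^\circ|$ is contractible.

For the converse, take $\mathcal E=\mathrm{Spc}$.
Let $F$ be constant at a point on $(\Pi^\circ)^\triangleleft$, and let $FX=|\Pi^\circ|$ with the colimit cocone.
An extension of $F$ is then a nullhomotopy of the identity of $|\Pi^\circ|$.
\end{proof}

\subsection{Construction of the tower}
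We first filter each $\cO_X$ separately.
For connected $X$, let $A^n_X\subseteq N\cO_X$ consist of the chains $Z_0\to\cdots\to Z_k$ with $\deg(Z_0\to Z_k)\leq n$.
Put $\cO_X^n=\ac(A_X^n)$.
Then $\cO_X^1=\cO_X^\simeq$ and $\colim_n\cO_X^n=\cO_X$.
For a morphism $p$ of $\cO_X$, we identify $\Pi(p)$ with the $\infty$-category of factorizations of $p$ in $\cO_X$; this makes sense in degree $1$ as well.
Taking the middle object gives a functor $\Pi(p)\to\cO_X$.

\begin{lemma}\label{lem:intervals}
Let $X$ be connected.
\begin{enumerate}[label=(\alph*)]
\item Let $p$ be a morphism of $\cO_X$.
Then $\cO_X^n\times_{\cO_X}\Pi(p)$ is $\Pi(p)$ if $\deg p\leq n$, and it is $\partial\Pi(p)$ if $\deg p=n+1$.
\item Let $A\to N(\cO_X^\sqcup)$ be a map of simplicial spaces which sends every edge to an $n$-small cover.
Then the space of lifts of $\ac(A)\to\cO_X^\sqcup$ to $(\cO_X^n)^\sqcup$ is contractible.
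\item Let $n\geq2$, and let $\mathcal G$ be the $\infty$-groupoid of morphisms of degree $n$ in $\cO_X$.
Then $\cO_X^{n-1}\to\cO_X^n$ is a pushout of $\colim_{p\in\mathcal G}\partial\Pi(p)\to\colim_{p\in\mathcal G}\Pi(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The functor $\Pi(p)\to\cO_X$ is a right fibration followed by a left fibration.
Such functors are exponentiable, so pullback along it preserves colimits in $\Cat$ \cite{AF}.
For a simplicial space $A$ over $N\cO_X$, consider the map
\[ \ac\big(A\times_{N\cO_X}N\Pi(p)\big)\longrightarrow\ac(A)\times_{\cO_X}\Pi(p). \]
Both sides preserve colimits in $A$, and the map is an equivalence when $A$ is a simplex.
So it is always an equivalence.
Take $A=A_X^n$.

(b) Spaces of lifts take colimits to limits.
The simplicial space $A$ is a colimit of simplices, and each simplex is the colimit in $\Cat$ of its spine.
So it suffices to lift one object or one $n$-small morphism of $\cO_X^\sqcup$.
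Working one component at a time, we reduce to an object of $\cO_X$ or a morphism $p$ of $\cO_X$ of degree at most $n$.
These factor through $\Pi(\id)$ and $\Pi(p)$, respectively.
Their spaces of lifts are therefore contractible by (a).

(c) Consider the square of simplicial spaces
\[
\begin{tikzcd}[row sep=small]
\colim_{p\in\mathcal G}\partial N\Pi(p)\ar[r]\ar[d] & \colim_{p\in\mathcal G}N\Pi(p)\ar[d]\\
A_X^{n-1}\ar[r] & A_X^n .
\end{tikzcd}
\]
In simplicial degree $k$, both horizontal maps are inclusions of path components.
The upper complement is the space of chains $Y\to Z_0\to\cdots\to Z_k\to Y'$ in $\cO_X$ of total degree $n$ whose first and last maps are equivalences.
The lower complement is the space of chains $Z_0\to\cdots\to Z_k$ of total degree $n$.
The map between the complements is an equivalence, so the square is a pushout.
Now apply $\ac$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
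We construct a sequence $\Env^1\to\Env^2\to\cdots$ in $\Mack_{/\Env}$ whose value at each connected $X$ is the sequence $(\cO_X^1)^\sqcup\to(\cO_X^2)^\sqcup\to\cdots$ over $\cO_X^\sqcup$.
Let $\Env^1=\Fr(*)$, with the map to $\Env$ which picks out the terminal objects.
Its values are correct by Lemma \ref{lem:free}.

Suppose that $\Env^{n-1}$ has been constructed.
Taking the middle object of a factorization gives a map $\Pi\to\Env$ of functors on $\Cov_n^\op$.
We claim that its restriction to $\partial\Pi$ lifts uniquely to $\Env^{n-1}$.
The space of lifts is a limit, over the twisted arrow category of $\Cov_n$, of the spaces of lifts of composites
\[ \partial\Pi(p)\to\Env(X)\to\Env(X') \]
to $\Env^{n-1}(X')$.
Base change preserves $(n-1)$-small covers, so each of these spaces is contractible by Lemma \ref{lem:intervals}(b).
This proves the claim.

Let $\partial K_n\to K_n$ be the left Kan extension of $\partial\Pi\to\Pi$ along the left fibration $\Cov_n^\op\to\cT^\op$; it is computed by colimits over the fibers.
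Define
\[ \Env^n:=\Env^{n-1}\sqcup_{\Fr(\partial K_n)}\Fr(K_n)\ \in\ \Mack_{/\Env}. \]
By Lemma \ref{lem:free}, the value of $\Fr(\partial K_n)\to\Fr(K_n)$ at a connected $X$ is
\[ \Big(\colim_{(a,p)}\partial\Pi(p)\Big)^\sqcup\longrightarrow\Big(\colim_{(a,p)}\Pi(p)\Big)^\sqcup . \]
The colimits run over the $\infty$-groupoid of pairs consisting of $a\colon Y'\to X$ in $\cO$ and a cover $p$ of $Y'$ of degree $n$.
On the summand where $p$ is disconnected this map is an equivalence, so that summand does not affect the pushout.
The remaining pairs form the groupoid $\mathcal G$ of Lemma \ref{lem:intervals}(c), and on them the map to $\Env(X)$ is induced by the functors $\Pi(p)\to\cO_X$.
The attaching map $\colim_{\mathcal G}\partial\Pi(p)\to(\cO_X^{n-1})^\sqcup$ lies over $\Env(X)$.
By the uniqueness in Lemma \ref{lem:intervals}(b), it agrees with the attaching map of Lemma \ref{lem:intervals}(c).
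Hence $\Env^n(X)\simeq(\cO_X^n)^\sqcup$ under $\Env^{n-1}(X)$ and over $\Env(X)$.
This completes the induction.

The map $\colim_n\Env^n\to\Env$ is an equivalence, because it is one at each connected $X$.
Put $\NAlg^{\leq n}(\cC)=\Nat(\Env^n,\cD)$.
Then (1) and (2) follow from Observation \ref{obs:pointwise} and Proposition \ref{prop:corep}.

If all of the spaces $|\Pi^\circ(p)|$ in (3) are contractible, then $\partial\Pi\to\Pi$ is an equivalence by Lemma \ref{lem:cone}.
The $n$th step is then an equivalence by (2).
Conversely, suppose that the $n$th step is an equivalence for every $\cC$.
Each $M\in\Mack$ is a normed $\infty$-category with $\CAlg\circ M\simeq M$, so $\Env^{n-1}\to\Env^n$ is an equivalence by the Yoneda lemma.
Let $p\colon Y\to X$ be connected of degree $n$.
Evaluate at $X$ and pull back along $\Pi(p)\to\cO_X\subseteq\Env(X)$.
By Lemma \ref{lem:intervals}(a), the map $\partial\Pi(p)\to\Pi(p)$ is an equivalence.
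So $|\Pi^\circ(p)|$ is contractible by Lemma \ref{lem:cone}.
\end{proof}

\section{Applications \& examples}\label{sec:applications}

\subsection{Norms on a given ring}
Let $G$ be a compact Lie group with any indexing system, and let $\cF'=\cF\cup(H)$ be adjacent to $\cF$.

\begin{prop}\label{prop:lifts}
Let $R\in\CAlg(\Sp^G)$, and suppose given a normed structure on the restriction of $R$ to $\cF$.
The space of extensions of this structure to $\cF'$ is the space of lifts in $\CAlg^{BW_GH}$
\[
\begin{tikzcd}[row sep=small]
& \Phi^HR\ar[d]\\
L_HR\ar[r,"\nu_H"']\ar[ur,dotted] & M_HR .
\end{tikzcd}
\]
\end{prop}
\begin{proof}
For the minimal indexing system $\cO=\cT^\simeq$ we have $\Env=\Fr(*)$, so the normed algebras are the $\E_\infty$-algebras.
In that case $L_H$ is the initial ring.
Theorem \ref{thm:geometric} then says that an $\E_\infty$-ring on $\cF'$ is an $\E_\infty$-ring on $\cF$ together with the vertical arrow.
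Comparing with Theorem \ref{thm:geometric} for the given indexing system, we find that an extension is a $2$-simplex with prescribed edges $02$ and $12$.
\end{proof}

The following is proved for Borel rings and constant Mackey functors over $C_p$ in \cite[\S5.1]{Yang}.
For finite $G$ the Borel case is due to Hilman and, in point-set form, to Blumberg--Hill; see the references given there.

\begin{cor}\label{cor:unique}
Let $R'\in\CAlg(\Sp^G)$ be Borel, that is, $R'\simeq F(EG_+,R')$.
Then $R'$ and its connective cover $R=\tau_{\geq0}R'$ each have a contractible space of normed structures.
In particular this holds for the constant Mackey functor $\underline k=\tau_{\geq0}F(EG_+,k)$ on a commutative ring $k$.
\end{cor}
\begin{proof}
By Corollary \ref{cor:continuity} and transfinite induction, it suffices to show that each space of lifts in Proposition \ref{prop:lifts} is contractible.
For $H=e$ this holds because $L_H$ is initial.

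Let $H\neq e$.
For any $G$-spectrum $Z$, the fiber of $\Phi^HZ\to M_HZ$ is $F(\widetilde{E\cP},Z)^H$.
It vanishes for $Z=R'$, because $\widetilde{E\cP}$ is nonequivariantly contractible.
This settles the case of $R'$.

The fiber $Z$ of $R\to R'$ has homotopy in degrees $\leq-2$, and $\widetilde{E\cP}$ is connective.
Hence $F(\widetilde{E\cP},R)^H\simeq F(\widetilde{E\cP},Z)^H$ has homotopy in degrees $\leq-2$.
So $\Phi^HR\to M_HR$ is an equivalence on connective covers.
Finally, $L_HR$ is a colimit of connective $\E_\infty$-rings, so it is connective.
Thus $\Map(L_HR,\Phi^HR)\simeq\Map(L_HR,M_HR)$, and the same holds on homotopy $W_GH$-fixed points.
\end{proof}

\subsection{Examples}
\begin{ex}[Connected groups]
If $H$ is connected, it has no proper subgroup of finite index, so $L_H$ is the sphere spectrum.
The step at $H$ then adds only an $\E_\infty$-ring over $M_H$, with its Weyl group action.
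For $H=G=\mathbb T$ this is the $\infty$-categorical counterpart of \cite[Theorem 1.2]{BM}.
\end{ex}

\begin{ex}[Cyclic $p$-groups]
Take all norms, and let $H$ be a nontrivial cyclic $p$-group with maximal subgroup $K$.
The full subcategory of $\cO_X^\circ$ on the orbit $H/K$ is cofinal, so $L_HB=(\Phi^KB)_{hC_p}$.
Since $E\cP=E(H/K)$, we have $M_HB=(B^K)^{tC_p}$.
If the geometric fixed points of $B$ are bounded below, the Tate orbit lemma \cite[Lemma I.2.1]{NiS} identifies this with $(\Phi^KB)^{tC_p}$.
So a bounded below normed ring for $G=C_{p^k}$ is a sequence of bounded below $\E_\infty$-rings $R_0,\dots,R_k$, with $G/C_{p^i}$ acting on $R_i$, together with equivariant factorizations of $\nu$ of the form
\[ (R_{i-1})_{hC_p}\to R_i\to R_{i-1}^{tC_p}. \]
The same holds, with an infinite sequence, for the circle and its family of finite $p$-subgroups.
\end{ex}

\begin{ex}[Global rings]
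Over the global base, the trivial group contributes an $\E_\infty$-ring $R$.
For $H=C_p$ we have $\cO_{BH}^\circ=*\sqcup BC_p$, with one component for the inflation and one for the norm.
So the step at $C_p$ is an $\mathrm{Aut}(BC_p)$-equivariant factorization of $\nu\colon R\otimes R_{hC_p}\to R^{tC_p}$, where $C_p$ acts trivially on $R$.
\end{ex}

Call a normed ring \emph{rational} if all of its geometric fixed points are rational.
For finite $G$ and for the global base, the next statement is due to \cite{Wim,BDL}.

\begin{cor}\label{cor:rational}
Let $\cF$ be a family of finite groups, in a compact Lie group or in the global base.
Let $\cO_\cF\subseteq\cO$ be the full subcategory on $\cF$.
Then $\Phi$ is an equivalence from the rational objects of $\NAlg_\cF(\Sp)$ to $\Fun(\cO_\cF,\CAlg_{\mathbb Q})$.
In particular, a rational normed $\mathbb T$-ring is such a diagram $B$ on the finite subgroups, together with a rational $\E_\infty$-ring over $M_{\mathbb T}B$.
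\end{cor}
\begin{proof}
Let $H$ be finite and $B$ rational.
The idempotent of the rational Burnside ring supported at $H$ splits off a summand of $j_*B_{\partial X}$ with the same geometric $H$-fixed points.
This summand is $\cP$-complete and restricts to zero on $\cP$, so it vanishes.
Thus $M_HB=0$, and each step in Theorem \ref{thm:geometric} adds just an object of $\Fun(\cB,\CAlg_{\mathbb Q})$ under $L_HB$.
The same datum extends the functor $\Phi B$ to the next family, since $L_HB$ is the value of its left Kan extension.
The first claim follows by induction, and the second is the step at $H=\mathbb T$.
\end{proof}

\subsection{When coherences collapse}
Call a step of the degree tower \emph{essential} if it fails to be an equivalence for some $\cC$.
The poset arguments below are standard; compare \cite{KT}.

\begin{cor}\label{cor:collapse}
Let $G\neq e$ be a finite group, with all norms.
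\begin{enumerate}[label=(\arabic*)]
\item If $G$ is a $p$-group, step $n$ is essential if and only if $G$ has an elementary abelian subquotient of order $n$.
\item There is exactly one essential step if and only if $G$ is cyclic of prime power order.
For $G=C_{p^k}$ we have $\NAlg(\cC)\simeq\NAlg^{\leq p}(\cC)$ for every $\cC$.
\end{enumerate}
\end{cor}
\begin{proof}
We apply Theorem \ref{thm:tower}(3) to the open intervals $(K,H)$ in the subgroup lattice.

(1) Let $F$ be the Frattini subgroup of $H$.
If $F\not\leq K$, the inequalities $L\leq LF\geq KF$ contract $(K,H)$.
If $F\leq K$, then $K$ is normal in $H$ and $H/K\cong(\mathbb Z/p)^r$ for some $r\geq1$.
In that case $(K,H)$ is the Tits building of $\mathrm{GL}_r(\mathbb F_p)$.
It is empty for $r=1$, and otherwise a wedge of $p^{r(r-1)/2}$ spheres of dimension $r-2$ by the Solomon--Tits theorem.

(2) For $G=C_{p^k}$, only step $p$ is essential by (1).
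Any other $G$ has at least two maximal subgroups.
Choose distinct maximal subgroups $M$ and $M'$ for which $K=M\cap M'$ is as large as possible.
Each $L\in(K,G)$ lies in exactly one maximal subgroup, so $M$ and $M'$ lie in different components of $(K,G)$.
Thus step $[G:K]$ is essential.
The earlier step $[G:M]$ is also essential, because $(M,G)$ is empty.
\end{proof}

\begin{ex}[Motivic spectra]
For a noetherian scheme $S$, Theorem \ref{thm:tower} builds normed motivic spectra from $\CAlg(\mathrm{SH}(S))$.
The first step chooses $\E_\infty$-maps $p_\otimes A_Y\to A_X$ for the \'etale double covers $p\colon Y\to X$, natural in $p$ and identified with the multiplication when $p$ is split.
For a connected cover of any degree, $\Pi^\circ(p)$ is the poset of subgroups strictly between the \'etale fundamental groups of $Y$ and $X$.
\end{ex}

\appendix
\section{Norms for compact Lie groups}\label{app:norms}
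We construct the normed $\infty$-category of Recollection \ref{rec:norms} for a compact Lie group $G$.
The method is that of Bachmann--Hoyois \cite[\S9]{BH}.
It is enough to treat the indexing system of all finite covers in $\cT=\Orb_G$.

\begin{prop}
The functor $G/H\mapsto\Sp^H$, with its restrictions and smash products, extends to a normed $\infty$-category which satisfies \eqref{eq:diagonal}.
\end{prop}
\begin{proof}
\emph{Spaces.}
Let $\cX(X)$ be the $\infty$-category of $G$-spaces over $X$.
It is the $\infty$-category of presheaves on the orbits over $X$, and $\cX(G/H)$ is the $\infty$-category of $H$-spaces.
The pullback functors have right adjoints which satisfy base change.
Unfurling (\cite{Bar}, \cite[Example 3.4]{HHLN}) therefore makes $\cX$ a normed $\infty$-category with $p_\otimes=p_*$.
For a finite cover $p\colon Y\to X$ and an orbit $Z$ over $X$, we have
\begin{equation}\label{eq:coinduction}
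(p_*A)(Z)=\prod_{Z'}A(Z'),
\end{equation}
where $Z'$ runs over the finitely many orbits of $Z\times_XY$.
So all of the structure functors preserve sifted colimits.
They also preserve the essentially small subcategories $\cK(X)\subseteq\cX(X)$ of presheaves whose values are countable homotopy types.
These subcategories contain the orbits and are closed under finite sums and summands.

\emph{Pointed spaces.}
Let $\cK(X)_+$ be the $\infty$-category of pointed objects $A_+$ with $A\in\cK(X)$.
Its morphisms are the spans in $\cK(X)$ whose backward leg is a summand inclusion.
The structure functors preserve pullbacks.
They also preserve summand inclusions: each of these is pulled back from $*\to*\sqcup*$, which $p_*$ sends to a section of a finite cover.
So $\cK(-)_+$ is a normed $\infty$-category.
So is its sifted cocompletion $\cP_\Sigma(\cK(-)_+)$, which is $\cP_\Sigma(\cK(-))_*$ by \cite[Lemma 2.1]{BH}.

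Restriction to orbits is a localization $\lambda\colon\cP_\Sigma(\cK(X))\to\cX(X)$ which preserves limits and colimits.
It commutes with the structure functors, because both composites preserve sifted colimits and agree on $\cK(X)$.
By the bar resolution, a pointed $\lambda$-equivalence is a geometric realization of maps $g_+$, where each $g$ is an unpointed $\lambda$-equivalence.
So the structure functors preserve pointed $\lambda$-equivalences.
Localizing gives a normed structure on $\cX(-)_*$ which extends the smash product.
Its norms preserve sifted colimits and satisfy $p_\otimes(A_+)=(p_*A)_+$.

Let $p\colon G/K\to G/H$ be a finite cover, and let $V$ be a representation of $K$.
As the mapping cone of $S(V)_+\to S^0$, the sphere $S^V$ is the realization of a simplicial pointed $K$-space whose terms have disjoint base points.
On this simplicial object $p_\otimes$ is the point-set smash power indexed by $H/K$, which commutes with realization.
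Hence $p_\otimes S^V\simeq S^{\mathrm{Ind}_K^HV}$.

\emph{Spectra.}
The $\infty$-category $\Sp^H$ is obtained from compact pointed $H$-spaces by formally inverting the representation spheres and passing to Ind-objects \cite[Appendix C]{GM}.
So $\Sigma^\infty\colon\cX(G/H)_*\to\Sp^H$ is initial among symmetric monoidal functors which preserve filtered colimits and invert these spheres, the targets having tensor products compatible with filtered colimits; compare \cite[Lemma 4.1]{BH}.
All of the structure functors of $\cX(-)_*$ are symmetric monoidal and preserve filtered colimits and representation spheres.
Applying this universal construction objectwise gives the normed $\infty$-category $\Sp$.

Finally, \eqref{eq:coinduction} gives $(p_*A)^H\simeq A^K$, naturally in $A$.
Passing to $\cK(-)_+$ and extending by sifted colimits gives a symmetric monoidal equivalence $(p_\otimes A)^H\simeq A^K$ on pointed $K$-spaces.
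The functor $\Phi^H$ is the extension of $A\mapsto\Sigma^\infty A^H$ given by the universal property.
By the same universal property, $\Phi^Hp_\otimes\simeq\Phi^K$.
\end{proof}

\begin{thebibliography}{AMGR24}
\small
\bibitem[AF20]{AF} D. Ayala and J. Francis. \emph{Fibrations of $\infty$-categories}. High. Struct. 4 (2020).
\bibitem[AMGR24]{AMGR} D. Ayala, A. Mazel-Gee and N. Rozenblyum. \emph{Stratified noncommutative geometry}. Mem. Amer. Math. Soc. 297 (2024).
\bibitem[BH21]{BH} T. Bachmann and M. Hoyois. \emph{Norms in motivic homotopy theory}. Ast\'erisque 425 (2021).
\bibitem[BDL26]{BDL} W. Balderrama, J. M. Davies and S. Linskens. \emph{An algebraic model for rational ultracommutative rings}. arXiv:2605.06515.
\bibitem[BHS22]{BHS} S. Barkan, R. Haugseng and J. Steinebrunner. \emph{Envelopes for algebraic patterns}. arXiv:2208.07183.
\bibitem[Bar17]{Bar} C. Barwick. \emph{Spectral Mackey functors and equivariant algebraic K-theory (I)}. Adv. Math. 304 (2017).
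\bibitem[BH15]{BlH} A. J. Blumberg and M. A. Hill. \emph{Operadic multiplications in equivariant spectra, norms, and transfers}. Adv. Math. 285 (2015).
\bibitem[BM26]{BM} A. J. Blumberg and M. A. Mandell. \emph{Fracturing circle equivariant $N_\infty$ ring spectra by geometric fixed points}. arXiv:2612.29665.
\bibitem[GGN15]{GGN} D. Gepner, M. Groth and T. Nikolaus. \emph{Universality of multiplicative infinite loop space machines}. Algebr. Geom. Topol. 15 (2015).
\bibitem[GM23]{GM} D. Gepner and L. Meier. \emph{On equivariant topological modular forms}. Compos. Math. 159 (2023).
\bibitem[Gla15]{Gla} S. Glasman. \emph{Stratified categories, geometric fixed points and a generalized Arone--Ching theorem}. arXiv:1507.01976.
\bibitem[HHLN23]{HHLN} R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten. \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}. Forum Math. Sigma 11 (2023).
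\bibitem[HHR16]{HHR} M. A. Hill, M. J. Hopkins and D. C. Ravenel. \emph{On the nonexistence of elements of Kervaire invariant one}. Ann. of Math. 184 (2016).
\bibitem[KT85]{KT} C. Kratzer and J. Th\'evenaz. \emph{Type d'homotopie des treillis et treillis des sous-groupes d'un groupe fini}. Comment. Math. Helv. 60 (1985).
\bibitem[LLP25]{LLP} T. Lenz, S. Linskens and P. P\"utzst\"uck. \emph{Norms in equivariant homotopy theory}. arXiv:2503.02839.
\bibitem[LNP25]{LNP} S. Linskens, D. Nardin and L. Pol. \emph{Global homotopy theory via partially lax limits}. Geom. Topol. 29 (2025).
\bibitem[Lur09]{HTT} J. Lurie. \emph{Higher topos theory}. Princeton University Press, 2009.
\bibitem[Lur17]{HA} J. Lurie. \emph{Higher algebra}. 2017.
\bibitem[MNN17]{MNN} A. Mathew, N. Naumann and J. Noel. \emph{Nilpotence and descent in equivariant stable homotopy theory}. Adv. Math. 305 (2017).
\bibitem[NS22]{NaS} D. Nardin and J. Shah. \emph{Parametrized and equivariant higher algebra}. arXiv:2203.00072.
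\bibitem[NS18]{NiS} T. Nikolaus and P. Scholze. \emph{On topological cyclic homology}. Acta Math. 221 (2018).
\bibitem[Pan26]{Pan} K. Pan. \emph{Constant spectral Mackey functors and the equivariant Steenrod algebra}. arXiv:2610.05654.
\bibitem[Sha21]{Shah} J. Shah. \emph{Recollements and stratification}. arXiv:2110.06567.
\bibitem[Ste25]{Ste} N. Stewart. \emph{On tensor products with equivariant commutative operads}. Preprint, 2025.
\bibitem[Wim19]{Wim} C. Wimmer. \emph{A model for genuine equivariant commutative ring spectra away from the group order}. arXiv:1905.12420.
\bibitem[Yan25]{Yang} L. Yang. \emph{On normed $\E_\infty$-rings in genuine equivariant $C_p$-spectra}. Int. Math. Res. Not. 2025, no. 3, rnae262. arXiv:2308.16107.
\end{thebibliography}

\end{document}
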